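\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathbb M^3_\kappa}
\newcommand{\K}{\mathrm K}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\ord}{ord}

\title{Classification of Isothermal-Conjugate Voss Nets\\
and of Voss Nets of Liouville Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Voss net is a conjugate net of geodesics. Rasoulzadeh proved that the
non-developable alignable Voss nets in $\R^3$ come from helicoidal
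pseudospherical surfaces and from Amsler surfaces. He noticed that these nets are
isothermal-conjugate, that some of them are missing from Eisenhart's list of 1906,
and he asked whether further isothermal-conjugate Voss nets exist. We prove that
there are none: for a non-developable Voss net in $\R^3$, the properties of being
alignable, rhombic, isothermal-conjugate and Koenigs are equivalent.

This follows from a rigidity theorem that holds in every three-dimensional space
form. If a nontrivial quadratic integral of the geodesic flow is constant on each
of the two families of a Voss net, then the net is invariant under a Killing field
of its metric. The only exceptions are two explicit families of flat nets, which
exist in spherical and hyperbolic space but not in $\R^3$. We determine the
fundamental forms of all invariant nets in terms of elliptic functions and
Painlev\'e transcendents. In particular, we classify the alignable Voss nets of
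all space forms.
\end{abstract}

\noindent\textbf{Key words.} Voss surfaces, alignable nets, isothermal-conjugate
nets, Koenigs nets, Liouville metrics

\smallskip
\noindent\textbf{MSC codes.} 53A05, 53A35, 37J35

\section{Introduction}

A grid of inextensible rods is alignable if it can be closed up into a single
curve by turning the rods about their joints. The notion was introduced by Tellier
for the design of deployable gridshells, and Pellis showed that an alignable net of
geodesics can only lie on a surface isometric to a surface of revolution (see
\cite{Ras} and the references there). Alignability is thus a symmetry assumption in
disguise. We show that for Voss nets it can be replaced by conditions that imply no
symmetry for general geodesic nets.

\subsection{Review on Voss nets}
Conjugate nets of geodesics go back to Voss \cite{Voss88}. In $\R^3$ the angle of
such a net solves the sine-Gordon equation, and the surface is a rotation field of
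a pseudospherical surface. The general Voss net depends on arbitrary functions, so
classification results concern subclasses.

\paragraph{Work closest to this article.}
Eisenhart \cite[p.~536]{Eis} asserted that, apart from minimal surfaces, the only
surfaces with an isothermal-conjugate Voss net are certain rotation fields of
pseudospherical surfaces of revolution. Gambier \cite{Gam} studied the Voss nets in
$\R^3$ whose metric coefficients depend only on the sum of the two parameters. He
found two families, and Lin and Conte \cite{LC} showed that the second is governed
by Painlev\'e~III. (For these two classical papers we follow the accounts in
\cite{LC,Ras}.) The main theorem of Rasoulzadeh \cite[Section~4]{Ras} states that
the alignable Voss nets in $\R^3$ are the rotation fields of helicoidal
pseudospherical surfaces and of Amsler surfaces for which the symmetry field
bisects the net. All of them become isothermal-conjugate after each parameter is
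suitably changed, which shows that Eisenhart's list is incomplete. Whether the
enlarged list is complete is left open in \cite[Subsection~6.2]{Ras}.

\paragraph{Other classical \& recent work.}
The link between rhombic geodesic nets and Liouville metrics is classical, see
Voss \cite{Voss06}. Such nets need not have any continuous symmetry: in the plane
they are formed by the tangents of conics \cite{Perron,Volk}. Attacking a
functional equation for Liouville metrics through its complex singularities is in
the spirit of Koenigs' work on metrics with several quadratic integrals
\cite{Koenigs}. For a current account of Voss surfaces from the viewpoint of
integrable systems we refer to Marvan \cite{Marvan}.

\subsection{Contribution and outline of the article}

We ask \emph{which Voss nets are cut out by a quadratic integral of the geodesic
flow?} These nets, which we call of Liouville type, include the
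isothermal-conjugate Voss nets, which in turn include the alignable ones. We
classify them in Euclidean, spherical and hyperbolic space, assuming smoothness but
not analyticity.

Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:structure}
derives the structure equations and translates the properties of interest into
intrinsic conditions. This material is essentially classical.

The central result is Theorem~\ref{thm:main} in Section~\ref{sec:rigidity}: a Voss
net of Liouville type is invariant under a Killing field, unless it belongs to one
of two flat families that exist only in curved ambient spaces. The proof shows
first that the coefficients of the Liouville metric satisfy an algebraic
differential equation, and then examines the poles of that equation.

Section~\ref{sec:kinds} lists the invariant nets (Theorem~\ref{thm:forms}) and
characterizes the alignable ones (Theorem~\ref{thm:alignable}). In $\R^3$ the
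invariant nets are those of \cite{Gam,Ras}; what is new there is that the weaker
hypotheses admit no others. Corollary~\ref{cor:eisenhart} answers the question of
\cite{Ras} and gives the corrected form of Eisenhart's theorem.

\section{Notations and Conventions}\label{sec:notation}

Let $\M$ be the simply connected three-dimensional space form of curvature
$\kappa\in\R$. A \emph{net} is a $C^\infty$ immersion $\eta\colon\Omega\to\M$ of a
connected, simply connected open set $\Omega\subset\R^2$. All nets are real, so the
isotropic nets of minimal surfaces play no role. We write the first fundamental
form as
\begin{equation}\label{eq:I}
 I=c^2\,\d u^2+2bc\cos\omega\,\d u\,\d v+b^2\,\d v^2,
 \qquad bc\neq0,\quad 0<\omega<\pi,
\end{equation}
where, as in \cite{Ras}, $b$ and $c$ may have either sign. The unit fields
$E_1=\partial_u/c$ and $E_2=\partial_v/b$ enclose the angle $\omega$. We put
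$E_i^\flat=I(E_i,\cdot)$ and denote the Gaussian curvature of $I$ by $\K$. A
\emph{box reparametrization} is a change of coordinates
$(u,v)\mapsto(f(u),g(v))$.

\begin{definition}
A net is a \emph{V-net} if its coordinate lines are geodesics of $I$, its second
fundamental form is diagonal, $II=L\,\d u^2+N\,\d v^2$, and $\K-\kappa$ vanishes
nowhere.
\end{definition}

For $\kappa=0$ this is the notion of \cite{Ras}.

\begin{definition}
A V-net is called
\begin{itemize}
\item \emph{alignable} if one of the two forms $c\,\d u\pm b\,\d v$ is closed on
 $\Omega$,
\item \emph{rhombic} if locally $|b|=|c|$ after a box reparametrization,
\item \emph{isothermal-conjugate} if locally $|L|=|N|$ after a box
 reparametrization,
\item a \emph{Koenigs net} if its two Laplace invariants agree, that is, if the
 Christoffel symbols satisfy $(\Gamma^1_{12})_u=(\Gamma^2_{12})_v$.
\end{itemize}
\end{definition}

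By Green's formula, $|c|\,\d u+|b|\,\d v$ is closed exactly when the two boundary
paths joining the lower left and upper right corners of every coordinate rectangle
have equal length. Our alignability is therefore that of \cite{Ras}, up to the
reversal $v\mapsto-v$.

\section{V-nets in Space Forms}\label{sec:structure}

\subsection{Structure Equations}
For $\kappa=0$ the following proposition is well known, see \cite{Marvan,Ras}.

\begin{proposition}\label{prop:structure}
The coordinate lines of \eqref{eq:I} are geodesics if and only if
$\d E_1^\flat=\d E_2^\flat=0$, that is,
\begin{equation}\label{eq:geo}
 c_v=(b\cos\omega)_u,\qquad\qquad b_u=(c\cos\omega)_v.
\end{equation}
In this case $\omega_{uv}=\K\,bc\sin\omega$. Moreover, $I$ and $II$ are then the
fundamental forms of a V-net in $\M$ if and only if
\begin{equation}\label{eq:II}
 II=\sin\omega\,(\alpha c\,\d u^2+\beta b\,\d v^2),\qquad
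 \alpha_v=\beta_u=0,\qquad \alpha\beta=(\K-\kappa)\,bc\neq0.
\end{equation}
\end{proposition}

\begin{proof}
A unit field $E$ satisfies $\iota_E\,\d E^\flat=(\nabla_EE)^\flat$, which gives the
first claim. Orient $\Omega$ by $(E_1,E_2)$ and let $J$ be the rotation by $\pi/2$.
From $\nabla_{\partial_u}E_1=\nabla_{\partial_v}E_2=0$ we get
$\nabla E_1=-\omega_v\,\d v\otimes JE_1$. The differential of this connection form
is $-\K$ times the area form $bc\sin\omega\,\d u\wedge\d v$. Hence
$\omega_{uv}=\K\,bc\sin\omega$.

Every diagonal form can be written as in \eqref{eq:II} with some functions
$\alpha,\beta$. Its shape operator maps $\partial_u$ to $-\alpha JE_2$ and
$\partial_v$ to $\beta JE_1$. The Codazzi equation thus reads
$-\alpha_vJE_2=\beta_uJE_1$, and the Gauss equation reads
$\K-\kappa=\alpha\beta/(bc)$. The fundamental theorem of surface theory in $\M$
finishes the proof.
\end{proof}

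Consequently, in any coordinates whose coordinate lines form a V-net,
\begin{equation}\label{eq:voss}
 \partial_u\partial_v\log\bigl|(\K-\kappa)\,bc\bigr|=0.
\end{equation}
Taking $\int\alpha\,\d u$ and $\int\beta\,\d v$ as new local coordinates, and
$c/\alpha$, $b/\beta$ as the new $c$, $b$, we achieve $\alpha=\beta=1$. We call
such coordinates \emph{canonical}. In them
\begin{equation}\label{eq:canonical}
 II=\sin\omega\,(c\,\d u^2+b\,\d v^2),\qquad
 \K-\kappa=\frac1{bc},\qquad
 \omega_{uv}=(1+\kappa\,bc)\sin\omega.
\end{equation}
Coordinates stay canonical under translations and under
$(v,\omega)\mapsto(-v,\pi-\omega)$.

\subsection{Rhombic Nets \& Killing Tensors}
A \emph{Killing tensor} is a symmetric $2$-tensor $Q$ such that
$Q(\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$. In other
words, it is a quadratic integral of the geodesic flow.

\begin{lemma}\label{lem:rhombic}
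For a V-net the following statements are equivalent:
\begin{enumerate}
\item it is rhombic,
\item it is isothermal-conjugate,
\item it is a Koenigs net,
\item every point has a connected neighborhood with a Killing tensor
 $f\,\d u\,\d v$, $f\not\equiv0$.
\end{enumerate}
The function $f$ in \textup{(4)} has no zeros. Every alignable V-net has these
properties.
\end{lemma}

\begin{proof}
We show that each statement is equivalent to
\begin{equation}\label{eq:rhombic}
 \partial_u\partial_v\log|b/c|=0.
\end{equation}
For (1) this is clear, and for (2) it follows from \eqref{eq:II}. Pairing
$\nabla_{\partial_v}\partial_u$ with $JE_2$, which is parallel along the
$v$-lines, and then with $JE_1$, which is parallel along the $u$-lines, gives
\[
 \Gamma^1_{12}=\partial_v\log|c\sin\omega|,\qquad\qquad
 \Gamma^2_{12}=\partial_u\log|b\sin\omega|.
\]
This settles (3). Since $\Gamma^2_{11}=\Gamma^1_{22}=0$, the quantity
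$f\dot u\dot v$ is conserved along geodesics if and only if
$f_u=(\Gamma^1_{11}+2\Gamma^2_{12})f$ and $f_v=(\Gamma^2_{22}+2\Gamma^1_{12})f$.
The sums $\Gamma^1_{11}+\Gamma^2_{12}$ and $\Gamma^2_{22}+\Gamma^1_{12}$ are the
partial derivatives of $\log|bc\sin\omega|$, so these equations become
\[
 f_u=f\,\partial_u\log|b^2c\sin^2\omega|,\qquad\qquad
 f_v=f\,\partial_v\log|bc^2\sin^2\omega|.
\]
A solution with a zero vanishes identically, and the integrability condition is
\eqref{eq:rhombic}.

Finally, let $b_u=\varepsilon c_v$ with $\varepsilon=\pm1$. Then \eqref{eq:geo}
shows that $c\,(1-\varepsilon\cos\omega)$ is locally independent of $v$ and
$b\,(1-\varepsilon\cos\omega)$ is locally independent of $u$, as observed in
\cite{Ras}. This implies \eqref{eq:rhombic}.
\end{proof}

\section{Identification of the V-nets of Liouville Type}\label{sec:rigidity}

\subsection{Three Classes of V-nets}

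\begin{definition}\label{def:types}
A V-net is called
\begin{itemize}
\item \emph{of Liouville type} if every point has a connected neighborhood with a
 Killing tensor $Q$, not a constant multiple of $I$, for which
 $a_1:=Q(E_1,E_1)$ and $a_2:=Q(E_2,E_2)$ are constants,
\item \emph{of Killing type} if every point has a neighborhood with a nowhere
 vanishing Killing field $Y$ of $I$ such that
 $\mathcal L_YE_1=\mathcal L_YE_2=0$,
\item \emph{parabolic} if every point has a neighborhood with coordinates $(s,t)$,
 whose coordinate lines are those of the net, in which $I=|\d Z|^2$ for one of the
 planar maps
 \begin{equation}\label{eq:parabolic}
  Z=\rho\,(st,\;s+t)\quad(\rho>0,\ s\neq t),\qquad\qquad Z=(st,\;t)\quad(t\neq0).
 \end{equation}
\end{itemize}
\end{definition}

By Lemma~\ref{lem:rhombic}, applied to $Q-a_1I$, the rhombic V-nets are those of
Liouville type for which one can take $a_1=a_2$. For a net of Killing type,
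Cartan's formula and $\d E_i^\flat=0$ show that
\begin{equation}\label{eq:h}
 h_i:=I(Y,E_i),\qquad i=1,2,
\end{equation}
are constants. Such a net is therefore of Liouville type, with
$Q=Y^\flat\otimes Y^\flat$. We say that $Y$ \emph{bisects} the net if
$|h_1|=|h_2|$.

\begin{proposition}\label{prop:parabolic}
Parabolic V-nets exist in $\M$ if and only if $\kappa\ne0$. In the two cases of
\eqref{eq:parabolic} their second fundamental forms are, respectively,
\[
 II=(s-t)(\lambda_1\,\d s^2+\lambda_2\,\d t^2),\quad
 \lambda_1\lambda_2=-\kappa\rho^4,\qquad
 II=t\,(\lambda_1\,\d s^2+\lambda_2\,\d t^2),\quad
 \lambda_1\lambda_2=-\kappa,
\]
with constants $\lambda_1,\lambda_2$. These nets are rhombic. On no open set are
they alignable or of Killing type.
\end{proposition}

\begin{proof}
The coordinate lines of $Z$ are straight and $\K=0$. We may take
$c=\rho\sqrt{1+t^2}$, $b=\rho\sqrt{1+s^2}$ in the first case and $c=|t|$,
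$b=\sqrt{1+s^2}$ in the second. Proposition~\ref{prop:structure} now gives the
existence statement and $II$. Evidently \eqref{eq:rhombic} holds, while
$b_s=\pm c_t$ holds on no open set.

A foliation by straight lines that is invariant under a flow of translations
consists of parallel lines. One that is invariant under a flow of rotations
consists of non-parallel lines at a fixed distance from the center. The first net
consists of the tangents of a parabola, so it has neither property. The second
consists of a pencil of parallel lines and a pencil through a point, which cannot
be preserved by the same flow.
\end{proof}

\subsection{The Voss Condition in Liouville Coordinates}
We use the classical normal form of a quadratic integral \cite{Darboux}.

\begin{lemma}\label{lem:liouville}
Near a point where a Killing tensor $Q$ is not proportional to $I$, there are
coordinates $(x,y)$ and smooth functions $p(x)>q(y)$ such that
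\begin{equation}\label{eq:liouville}
 I=\Lambda\,(\d x^2+\d y^2),\qquad Q=\Lambda\,(q\,\d x^2+p\,\d y^2),\qquad
 \Lambda:=p-q.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:liouville}.
\end{proof}

Let $\eta$ be of Liouville type. Its tensor $Q$ is nowhere proportional to $I$.
This is obvious if $a_1\neq a_2$, and follows from Lemma~\ref{lem:rhombic} if
$a_1=a_2$. Every point therefore lies in a coordinate rectangle $U_1\times U_2$ on
which \eqref{eq:liouville} holds. Write
\[
 X_i:=\Lambda E_i=A_i\,\partial_x+B_i\,\partial_y.
\]
The equations $I(E_i,E_i)=1$ and $Q(E_i,E_i)=a_i$ give
\begin{equation}\label{eq:AB}
 A_i^2=p-a_i,\qquad B_i^2=a_i-q,\qquad A_i^2+B_i^2=\Lambda.
\end{equation}
By continuity, $A_i$ depends only on $x$ and $B_i$ only on $y$.

\emph{Until the end of the proof of Lemma~\ref{lem:poles} we assume that $p'$ and
$q'$ have no zeros.} Then $A_i$ and $B_i$ have no zeros, because $2A_iA_i'=p'$ and
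$2B_iB_i'=-q'$. Put
\[
 \xi=\frac{A_1}{A_2},\qquad \zeta=\frac{B_1}{B_2},\qquad
 \Delta=A_1B_2-A_2B_1=A_2B_2\,(\xi-\zeta)\neq0.
\]
The functions $u_i=\int\d x/A_i-\int\d y/B_i$ satisfy $X_iu_i=0$. They are local
coordinates whose coordinate lines form the net, and
\[
 \partial_{u_2}=\frac{X_1}{\xi-\zeta},\qquad\qquad
 \partial_{u_1}=\frac{X_2}{\xi^{-1}-\zeta^{-1}}.
\]
Since $X_i$ has length $\Lambda$, in these coordinates
$|bc|=\Lambda^2|\xi\zeta|/(\xi-\zeta)^2$. The curvature of \eqref{eq:liouville} is
given by
\begin{equation}\label{eq:R}
 R:=2(\K-\kappa)\Lambda^3=p'^2+q'^2-\Lambda\,(p''-q'')-2\kappa\Lambda^3.
\end{equation}
Thus \eqref{eq:voss} says that the nowhere vanishing function
\begin{equation}\label{eq:W}
 W:=\frac R\Lambda\cdot\frac{\xi\zeta}{(\xi-\zeta)^2}
   =\frac{R\,A_1A_2B_1B_2}{\Lambda\,\Delta^2}
\end{equation}
satisfies
\begin{equation}\label{eq:key}
 X_2\left(\frac{X_1W}{(\xi-\zeta)\,W}\right)=0.
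\end{equation}
Exchanging the indices $1$ and $2$ inverts $\xi$ and $\zeta$ and leaves $W$
unchanged, and \eqref{eq:key} remains true after this exchange.

\subsection{Solution of the Functional Equation}
Let $\mathcal T=C^\infty(U_1)\otimes_\R C^\infty(U_2)$ be the algebraic tensor
product. We identify it with the ring of finite sums $\sum f_k(x)g_k(y)$. It is
stable under $X_1$ and $X_2$, and $A_i$, $B_i$ are units in it. The function
$\Lambda$ has no zeros, but it is not a unit in $\mathcal T$. This lets us draw
conclusions from the pole of \eqref{eq:key} at $p=q$, although that locus does not
meet the surface and no analytic continuation is available yet.

\begin{lemma}\label{lem:separation}
Let $f\in C^\infty(U_1)$ and $g\in C^\infty(U_2)$. If a power of $f(x)-g(y)$ lies
in $\Lambda\mathcal T$, then there is a rational function $P\in\R(T)$ with
$f=P(p)$ and $g=P(q)$.
\end{lemma}
\begin{proof}
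See Appendix~\ref{app:separation}.
\end{proof}

\begin{lemma}\label{lem:rational}
There is $P\in\R(T)$ such that $p'^2=P(p)$ and $q'^2=-P(q)$.
\end{lemma}

\begin{proof}
Define the following elements of $\mathcal T$:
\[
 \begin{gathered}
 C=A_1A_2-B_1B_2,\qquad\qquad l_i=X_i\Lambda=A_ip'-B_iq',\\
 n_1=\frac C2\left(\frac{p'}{A_2}+\frac{q'}{B_2}\right),\qquad\qquad
 n_2=\frac C2\left(\frac{p'}{A_1}+\frac{q'}{B_1}\right).
 \end{gathered}
\]
From \eqref{eq:AB} we obtain
\[
 X_2\Delta=\frac12\left(\frac{p'}{A_1}+\frac{q'}{B_1}\right)(A_2B_2-A_1B_1),
 \qquad C\Delta=\Lambda\,(A_2B_2-A_1B_1).
\]
Hence $X_2\log|\Delta|=n_2/\Lambda$, and by symmetry
$X_1\log|\Delta|=n_1/\Lambda$. It follows that
\[
 X_1\log|W|=\frac{X_1R}{R}-\frac{l_1+2n_1}{\Lambda}+r_1,\qquad
 X_2\log|\xi-\zeta|=\frac{n_2}{\Lambda}+r_2,
\]
with $r_1,r_2\in\mathcal T$. Equation \eqref{eq:key} reads
$X_2X_1\log|W|-X_2\log|\xi-\zeta|\cdot X_1\log|W|=0$. Multiply it by
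$\Lambda^2R^2$. Every term then lies in $\Lambda\mathcal T$, except for the two
that had the denominator $\Lambda^2$. Their sum gives
\begin{equation}\label{eq:ideal}
 R^2\,(l_1+2n_1)(l_2+n_2)\in\Lambda\mathcal T.
\end{equation}

Let $\mathfrak p\subset\mathcal T$ be a prime ideal containing $\Lambda$. We
compute in the fraction field of $\mathcal T/\mathfrak p$, which contains $\R$. By
\eqref{eq:AB}, the elements $j_i=B_i/A_i$ satisfy $j_i^2=-1$. Furthermore,
\[
 l_i=A_i\,(p'-j_iq'),\qquad R=p'^2+q'^2=(p'-j_iq')(p'+j_iq').
\]
If $j_2=-j_1$, then $C=0$ and $n_1=n_2=0$. If $j_2=j_1$, then $C=2A_1A_2$ and
$n_i=l_i$. In both cases \eqref{eq:ideal} gives $R^2l_1l_2=0$, and therefore
$p'^2+q'^2=0$ in this field.

So $p'^2+q'^2$ lies in every prime ideal containing $\Lambda$, and one of its
powers lies in $\Lambda\mathcal T$. Now apply Lemma~\ref{lem:separation} to
$f=p'^2$ and $g=-q'^2$.
\end{proof}

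\begin{lemma}\label{lem:poles}
We have $\kappa\neq0$, $a_1=a_2$ and $P(T)=4\gamma\,(T-e)$ with constants
$\gamma>0$ and $e\in\R$.
\end{lemma}

\begin{proof}
Use $p$ and $q$ as coordinates. Then $X_i=F_i(p)\,\partial_p+G_i(q)\,\partial_q$,
where
\[
 F_i^2=(p-a_i)P(p),\qquad G_i^2=(q-a_i)P(q),\qquad
 \xi=F_1/F_2,\qquad \zeta=G_1/G_2.
\]
Moreover, $W=S\,\xi\zeta/(\xi-\zeta)^2$ with the nonzero rational function
\begin{equation}\label{eq:S}
 S=\frac R\Lambda=\frac{P(p)-P(q)}{p-q}-\frac{P'(p)+P'(q)}2-2\kappa\,(p-q)^2.
\end{equation}
Let $\Sigma$ be the compact Riemann surface of the algebraic function field
$\mathbb L=\CC(p,F_1,F_2)$. Let $\mathbb K$ be the field of meromorphic germs in
$q$ at some point of $q(U_2)$. Then \eqref{eq:key} is an identity in the fraction
field of $\mathbb L\otimes_\CC\mathbb K$.

At a point of $\Sigma$ over $p_0\in\CC\cup\{\infty\}$, choose a local parameter
$\tau$ with $p-p_0=\tau^r$, or $p=\tau^{-r}$ if $p_0=\infty$. Laurent expansion
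embeds the above fraction field into $\mathbb K((\tau))$, compatibly with
$\partial_p$ and $\partial_q$. Denote the order in $\tau$ by $\ord$, and write
$X_i=\phi_i(\tau)\,\partial_\tau+G_i\,\partial_q$. Call the point
\emph{accessible} if $\ord\phi_i\le0$ for $i=1,2$, that is, if both differentials
$\d p/F_i$ are holomorphic there. Explicitly:
\begin{itemize}
\item a point over $p_0\in\CC$ is accessible if both functions $(T-a_i)P(T)$ have
 order at most $1$ at $p_0$,
\item a point over $\infty$ is accessible if $P$ is a polynomial of degree at
 least $2$.
\end{itemize}

If $a_1=a_2$, then $\xi=-\zeta=\pm1$. If $a_1\ne a_2$, then $\zeta\in\mathbb K$ is
not constant, while the Laurent coefficients of $\xi$ are constants. In both cases
$\ord(\xi-\zeta)=\min(\ord\xi,0)$, and so
\begin{equation}\label{eq:order}
 \ord W=\ord S+|\ord\xi|.
\end{equation}
Since $\xi^2=(p-a_1)/(p-a_2)$, the last term equals $r/2$ if $a_1\ne a_2$ and
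$p_0\in\{a_1,a_2\}$. Otherwise it is zero.

\smallskip\noindent
\emph{Claim: $\ord W=0$ at every accessible point.}
After exchanging the indices we may assume $\ord\xi\ge0$, so that
$\ord(\xi-\zeta)=0$. Suppose that $H\in\mathbb K((\tau))$ is nonzero and
$\ord H\neq0$. Then $\phi_i\,\partial_\tau H$ has order
$\ord H+\ord\phi_i-1<\ord H$, whereas $G_i\,\partial_qH$ has order at least
$\ord H$. Thus $X_iH\ne0$ and $\ord X_iH<\ord H$. If $\ord W\ne0$, this shows first
that $H=X_1W/((\xi-\zeta)W)$ has negative order, and then that $X_2H\neq0$. This
contradicts \eqref{eq:key} and proves the claim.

\smallskip
We apply the claim three times.

(i) Suppose that $P$ has a pole of order $m\geq1$ at $p_0\in\CC$. The points over
$p_0$ are accessible. The term $P'(p)$ dominates in \eqref{eq:S}, so
$\ord S=-(m+1)r$, and $\ord W<0$ by \eqref{eq:order}. This is impossible. Hence $P$
is a polynomial.

(ii) Now $S$ is a nonzero polynomial that vanishes for $p=q$, so it has positive
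degree in $p$. Therefore $\ord W<0$ at the points over $\infty$. These points are
not accessible, and so $\deg P\le1$. Then $S=-2\kappa(p-q)^2$, which forces
$\kappa\neq0$. Since $P(p)>0>P(q)$ and $p>q$, we get $P=4\gamma(T-e)$ with
$\gamma>0$.

(iii) Suppose that $a_1\neq a_2$. One of the two numbers, say $a_k$, differs from
$e$. The points over $a_k$ are accessible, and there $\ord W=r/2\ne0$. This is
impossible. Hence $a_1=a_2$.
\end{proof}

We can now prove the main result of this article.

\begin{theorem}\label{thm:main}
A V-net in $\M$ is of Liouville type if and only if exactly one of the following
holds:
\begin{itemize}
\item it is of Killing type,
\item $\kappa\neq0$ and it is parabolic.
\end{itemize}
If the net is rhombic and not parabolic, then the local Killing fields can be
chosen to bisect it.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} This was shown after Definition~\ref{def:types} and in
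Proposition~\ref{prop:parabolic}.

\textit{Necessity.} By Proposition~\ref{prop:parabolic}, the two alternatives
cannot hold on a common open set. Since $\Omega$ is connected, it suffices to prove
that one of them holds on each rectangle $U_1\times U_2$ with
\eqref{eq:liouville} and \eqref{eq:AB}.

If $q$ is constant, then $Y=\partial_y$ is a Killing field. The coefficients of
$E_i$ do not depend on $y$, so $\mathcal L_YE_i=0$. Moreover
$h_i^2=B_i^2=a_i-q$, so $Y$ bisects the net when $a_1=a_2$. If $p$ is constant, the
same argument applies to $Y=\partial_x$.

Assume now that neither $p$ nor $q$ is constant. Lemmas~\ref{lem:rational} and
\ref{lem:poles} apply to the product of any component of $\{p'\neq0\}$ with any
component of $\{q'\ne0\}$. Thus $\kappa\ne0$ and $a_1=a_2=:a$. Each of the two
components determines $P$, so the same $P=4\gamma(T-e)$ serves for all of them. In
particular, $p''=2\gamma\neq0$ on the closure of $\{p'\ne0\}$ in $U_1$. Every zero
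of $p'$ in this closure is therefore isolated in $U_1$. So the closure is open, and
it equals $U_1$. The same holds for $q$. After translating $x$ and $y$ we obtain
\[
 p=e+\gamma x^2,\qquad\qquad q=e-\gamma y^2
\]
on the whole rectangle. Define $Z=(Z_1,Z_2)$ by
$Z_1+\mathrm iZ_2=\frac12\sqrt\gamma\,(x+\mathrm iy)^2$. Then $I=|\d Z|^2$ and
\[
 Q-eI=\gamma^2(x^2+y^2)(x^2\,\d y^2-y^2\,\d x^2)
     =2\sqrt\gamma\;\d Z_2\,(Z_1\,\d Z_2-Z_2\,\d Z_1).
\]
The net consists of straight lines in the $Z$-plane. Its directions are the null
directions of $Q-aI$, that is, the solutions of
\[
 2\,\d Z_2\,(Z_1\,\d Z_2-Z_2\,\d Z_1)=\delta\,(\d Z_1^2+\d Z_2^2),
 \qquad \delta=(a-e)/\sqrt\gamma.
\]
If $\delta\ne0$, the slopes $\d Z_1/\d Z_2$ of the two lines through $Z$ are the
distinct roots $s,t$ of $\delta T^2+2Z_2T+\delta-2Z_1$. Hence
$Z=\frac\delta2(1-st,\,-s-t)$, which is congruent to the first map in
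\eqref{eq:parabolic}. If $\delta=0$, the net consists of the lines
$Z_2=\mathrm{const}$ and the lines through the origin. Then $Z_2\ne0$, and $t=Z_2$,
$s=Z_1/Z_2$ give the second map in \eqref{eq:parabolic}.
\end{proof}

\section{V-nets of the First and of the Second Kind}\label{sec:kinds}

\subsection{Fundamental Forms}
It remains to list the nets of Killing type. Extending the terminology of
\cite{Ras}, we distinguish two kinds according to the choice of a function $z$ of
the canonical coordinates. We put $\sigma=z_uz_v$:
\begin{equation}\label{eq:z}
 \begin{array}{llll}
 \text{first kind:}& z=\lambda u+\lambda^{-1}v,& \sigma=1,& \lambda>0,\\[2pt]
 \text{second kind:}& z=uv,& \sigma=z,& (u,v)\neq(0,0).
 \end{array}
\end{equation}

\begin{theorem}\label{thm:forms}
A V-net in $\M$ is of Killing type if and only if near every point there are
canonical coordinates in which $\omega=w(z)$, with $z$ as in \eqref{eq:z}, and
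\begin{equation}\label{eq:bc}
 z_v\,c=m_+\csc^2\frac w2+m_-\sec^2\frac w2,\qquad
 z_u\,b=m_+\csc^2\frac w2-m_-\sec^2\frac w2,
\end{equation}
with constants $(m_+,m_-)\ne(0,0)$. The function $w$ then solves
\begin{equation}\label{eq:ode}
 \sigma\,(\sigma w')'=
 \left(\sigma+\kappa\,m_+^2\csc^4\frac w2-\kappa\,m_-^2\sec^4\frac w2\right)\sin w.
\end{equation}
If the Killing field bisects the net, one can take $m_+m_-=0$. Conversely, a
solution of \eqref{eq:ode} with values in $(0,\pi)$ defines such a V-net, unique up
to isometries of $\M$, on every simply connected domain on which $\sigma$ and the
right-hand sides of \eqref{eq:bc} have no zeros.
\end{theorem}

\begin{proof}
Let $Y$ be as in Definition~\ref{def:types}, and use canonical coordinates. Since
$Y$ preserves the coframe $(c\,\d u,\,b\,\d v)$, it has the form
$y_1(u)\,\partial_u+y_2(v)\,\partial_v$. It also preserves $\omega$ and $\K$, and
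hence the form $\d u\wedge\d v=(\K-\kappa)\,c\,\d u\wedge b\,\d v$. Thus
$y_1'+y_2'=0$ and
\[
 Y=(\mu u+u_0)\,\partial_u-(\mu v+v_0)\,\partial_v
\]
with constants $\mu,u_0,v_0$.

Suppose first that $\mu=u_0v_0=0$. Then $Y$ is tangent to one of the families, so
it does not bisect the net, and $\omega$ is constant by \eqref{eq:h}.
Proposition~\ref{prop:structure} gives $b_u=c_v=0$ and $\K=0$. By
\eqref{eq:canonical} the product $bc$ is constant, hence so are $b$ and $c$. In
this case we replace $Y$ by $\partial_u-\partial_v$.

In all cases we can now rescale $Y$, translate the coordinates and reverse $v$ if
necessary, so that $Y=z_v\,\partial_u-z_u\,\partial_v$ with $z$ as in
\eqref{eq:z}. Then $\omega=w(z)$ locally, and the constants \eqref{eq:h} are
\[
 h_1=z_vc-z_ub\cos\omega,\qquad\qquad h_2=z_vc\cos\omega-z_ub.
\]
Solving for $z_vc$ and $z_ub$ gives \eqref{eq:bc} with $m_\pm=(h_1\mp h_2)/4$. In
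particular, $Y$ bisects the net exactly when $m_+m_-=0$. Since
$\omega_{uv}=(\sigma w')'$, multiplying the last equation of \eqref{eq:canonical}
by $\sigma$ yields \eqref{eq:ode}.

Conversely, assume $\omega=w(z)$ and \eqref{eq:bc}. Note that $z_v$ depends only on
$u$, and $z_u$ only on $v$. Where $\sigma\neq0$, the field
$Y=z_v\,\partial_u-z_u\,\partial_v$ preserves $z$, $\d u/z_v$ and $\d v/z_u$. Hence
it preserves $\omega$, $c\,\d u$ and $b\,\d v$. By continuity this remains true on
$\{\sigma=0\}$, so a V-net with these data is of Killing type. For the existence
statement, put $h_1=2(m_++m_-)$ and $h_2=2(m_--m_+)$. The forms
\[
 E_1^\flat=h_1\frac{\d u}{z_v}+(z_ub)\cos w\,\frac{\d z}\sigma,\qquad
 E_2^\flat=-h_2\frac{\d v}{z_u}+(z_vc)\cos w\,\frac{\d z}\sigma
\]
are closed, and \eqref{eq:ode} gives $(\K-\kappa)bc=1$. So
Proposition~\ref{prop:structure} applies with $\alpha=\beta=1$.
\end{proof}

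\begin{remark}
For the first kind, the energy integral of \eqref{eq:ode} shows that $\chi=\cos w$
satisfies
\[
 \chi'^2=2(1-\chi^2)(k-\chi)-8\kappa\bigl(m_+^2(1+\chi)+m_-^2(1-\chi)\bigr)
\]
with a constant $k$. Thus $\chi$ is an elliptic function or a degeneration of one.
For the second kind, $\chi=-\cot^2(w/2)$ turns \eqref{eq:ode} into
\[
 \chi''=\left(\frac1{2\chi}+\frac1{\chi-1}\right)\chi'^2-\frac{\chi'}z
 +\frac{2\kappa\,(\chi-1)^2}{z^2}\left(\frac{m_-^2}{\chi}-m_+^2\chi\right)
 -\frac{2\chi}z.
\]
This is the degenerate Painlev\'e~V equation with parameters
$(-2\kappa m_+^2,\,2\kappa m_-^2,\,-2,\,0)$. A Painlev\'e equation is to be
expected here, since for $\kappa=1$ equations \eqref{eq:geo} and
\eqref{eq:canonical} are a form of the Pohlmeyer--Lund--Regge system
\cite{LR,Pohl}. For $\kappa=0$ and $r=2\sqrt z$, equation \eqref{eq:ode} is the
Painlev\'e~III equation $w_{rr}+w_r/r=\sin w$ of \cite{LC,Ras}.
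\end{remark}

\subsection{Characterization of Alignable V-nets}

\begin{theorem}\label{thm:alignable}
Let $\eta$ be a V-net in $\M$ that is not parabolic, for instance any V-net in
$\R^3$. Then the following statements are equivalent:
\begin{enumerate}
\item $\eta$ is alignable,
\item $\eta$ is rhombic,
\item $\eta$ is isothermal-conjugate,
\item $\eta$ is a Koenigs net,
\item $\eta$ is locally given by Theorem~\ref{thm:forms} with $m_+m_-=0$.
\end{enumerate}
Parabolic V-nets satisfy \textup{(2)--(4)}, but neither \textup{(1)} nor
\textup{(5)}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:rhombic} gives
$(1)\Rightarrow(2)\Leftrightarrow(3)\Leftrightarrow(4)$, and
Theorems~\ref{thm:main} and \ref{thm:forms} give $(2)\Rightarrow(5)$. The last
sentence follows from Proposition~\ref{prop:parabolic}.

$(5)\Rightarrow(1)$: Since $m_+m_-=0$, \eqref{eq:bc} forces $\sigma\ne0$.
According as $m_-=0$ or $m_+=0$, we have
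\[
 c\,\d u+b\,\d v=m_+\csc^2\frac w2\,\frac{\d z}\sigma
 \qquad\text{or}\qquad
 c\,\d u-b\,\d v=m_-\sec^2\frac w2\,\frac{\d z}\sigma.
\]
So the largest open sets $\Omega_\pm$ on which $c\,\d u\pm b\,\d v$ is closed cover
$\Omega$. If they are disjoint, one of them equals $\Omega$. Otherwise $b_u=c_v=0$
on an open set, and $\d\omega=0$ there by \eqref{eq:geo}. By \eqref{eq:ode},
$\omega$ is real analytic in canonical coordinates near every point. Hence it is
constant on $\Omega$, and \eqref{eq:geo} gives $b_u=c_v=0$ everywhere.
\end{proof}

\begin{remark}
A net of Theorem~\ref{thm:forms} with $m_+m_-\neq0$ and nonconstant $w$ is not
alignable. Indeed,
$c\,\d u\pm b\,\d v=(E_1^\flat\pm E_2^\flat)/(1\pm\cos\omega)$ is closed only if
$\d\omega\wedge(E_1^\flat\pm E_2^\flat)=0$, and inserting $Y$ gives
$m_\mp\,\d\omega=0$. So in every space form, $\R^3$ included,
Theorem~\ref{thm:main} covers strictly more nets than the alignable ones.
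\end{remark}

\subsection{Completion of Eisenhart's Classification}

\begin{corollary}\label{cor:eisenhart}
A V-net in $\R^3$ is isothermal-conjugate if and only if it is alignable. Locally,
and up to a box reparametrization, these are exactly the nets with
\begin{align*}
 I&=m^2\csc^4\frac w2\left(\frac{\d u^2}{z_v^2}
    +\frac{2\cos w}{\sigma}\,\d u\,\d v+\frac{\d v^2}{z_u^2}\right),&
 II&=2m\cot\frac w2\left(\frac{\d u^2}{z_v}+\frac{\d v^2}{z_u}\right),\\
\intertext{or}
 I&=m^2\sec^4\frac w2\left(\frac{\d u^2}{z_v^2}
    -\frac{2\cos w}{\sigma}\,\d u\,\d v+\frac{\d v^2}{z_u^2}\right),&
 II&=2m\tan\frac w2\left(\frac{\d u^2}{z_v}-\frac{\d v^2}{z_u}\right),
\end{align*}
where $m\neq0$ is a constant, $z$ and $\sigma\ne0$ are as in \eqref{eq:z}, and
$(\sigma w')'=\sin w$ with $0<w<\pi$. Those of the first kind are rotation fields
of helicoidal pseudospherical surfaces. Those of the second kind are rotation
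fields of Amsler surfaces.
\end{corollary}

\begin{proof}
The first two statements are Theorems~\ref{thm:alignable} and \ref{thm:forms} for
$\kappa=0$. By \cite[Section~3]{Ras}, a V-net in $\R^3$ in canonical coordinates is
a rotation field of the pseudospherical surface $\psi$ with
\[
 I_\psi=\d u^2+2\cos\omega\,\d u\,\d v+\d v^2,\qquad\qquad
 II_\psi=2\sin\omega\,\d u\,\d v.
\]
For the first kind, $Y=\lambda^{-1}\partial_u-\lambda\,\partial_v$ preserves both
forms, so $\psi$ is helicoidal. For the second kind,
$Y=u\,\partial_u-v\,\partial_v$ preserves $\omega$ and $II_\psi$ but not $I_\psi$.
This is the definition of an Amsler surface in \cite[Section~4]{Ras}.
\end{proof}

Thus the nets that \cite{Ras} adds to Eisenhart's list are the only real ones that
were missing. By Proposition~\ref{prop:parabolic}, the equivalence in
Corollary~\ref{cor:eisenhart} fails in every space form with $\kappa\neq0$.

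\appendix

\section{Proof of Lemma~\ref{lem:liouville}}\label{app:liouville}
Let $(e_1,e_2)$ be a local orthonormal eigenframe of $Q$ with eigenvalues $q<p$.
Let $(\vartheta^1,\vartheta^2)$ be its dual coframe, and write
$\nabla e_1=\Theta\otimes e_2$. The Killing equation $(\nabla_XQ)(X,X)=0$ has the
four components
\[
 e_1(q)=0,\qquad e_2(p)=0,\qquad
 e_2(q)=2\Lambda\,\Theta(e_1),\qquad e_1(p)=2\Lambda\,\Theta(e_2).
\]
Since $\d\vartheta^i=\Theta(e_i)\,\vartheta^1\wedge\vartheta^2$, the forms
$\vartheta^1/\sqrt\Lambda$ and $\vartheta^2/\sqrt\Lambda$ are closed. Calling them
$\d x$ and $\d y$, we get \eqref{eq:liouville} with $q_x=p_y=0$. \qed

\section{Proof of Lemma~\ref{lem:separation}}\label{app:separation}
Let $T$ act on $C^\infty(U_1)$ by multiplication by $p$, and on $C^\infty(U_2)$ by
multiplication by $q$. Since $p$ and $q$ are strictly monotone, a nonzero
polynomial in either of them has finitely many zeros and is not a zero divisor.
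Inverting these polynomials embeds the two rings into reduced algebras
$\mathcal A$ and $\mathcal B$ over the field $\mathbb F=\R(T)$.

The natural ring homomorphism
$\mathcal T\to\mathcal A\otimes_{\mathbb F}\mathcal B$ sends $\Lambda$ to zero. So
$f\otimes1-1\otimes g$ is nilpotent in $\mathcal A\otimes_{\mathbb F}\mathcal B$.
The tensor product of two reduced commutative algebras over a field of
characteristic zero is reduced \cite[Chapter~V, \S15]{Bourbaki}. Hence
$f\otimes1=1\otimes g$.

Choose an $\mathbb F$-linear map $\varphi\colon\mathcal B\to\mathbb F$ with
$\varphi(1)=1$, and put $P=\varphi(g)$. Applying $\mathrm{id}\otimes\varphi$ gives
$f=P(p)$ in $\mathcal A$. Then $1\otimes(g-P(q))=0$, so $g=P(q)$ in $\mathcal B$.
Write $P=P_1/P_2$ in lowest terms. The identities $P_2(p)f=P_1(p)$ and
$P_2(q)g=P_1(q)$ hold pointwise. They show that $P_2(p)$ and $P_2(q)$ have no
zeros, so $f=P(p)$ and $g=P(q)$ as functions. \qed

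\end{document}
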